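\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Light scalar $K_{0}^{*}(700)$ meson near the chiral critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal sum rules have suggested that the $K_0^*(700)$, or $\kappa$, melts at the chiral transition with a vanishing mass and a growing decay constant. We determine the critical behavior of both quantities in the static (screening) correlator, assuming that the transition of QCD with massless $u$ and $d$ quarks belongs to the $O(4)$ class. The kaon and the $\kappa$ then form a massive spinor impurity in the critical pion field. We show that their decay constants vanish at the critical point with a universal exponent $\Delta_J$, so that the pole turns into a branch point at finite mass. Their mass splitting is a universal multiple of the pion screening mass. It therefore scales as $|\langle\bar qq\rangle|^{1.93}$, rather than linearly in the condensate. We calculate the mass, width and decay constant across the critical region in the $\epsilon$ expansion, with $\Delta_J$ and the splitting at next-to-leading order. We also solve the problem in three dimensions when the order parameter has many components. This limit gives $\Delta_J=1/16$ and, at $T_c$, $m_\kappa-m_K=0.834\,m_\pi$.
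\end{abstract}

\maketitle

\section{Motivation}

Scalar mesons lighter than $1~\mathrm{GeV}$ do not fit easily into the quark model, and their internal structure has long been debated \cite{Jaffe}. The strange member of this family, $K_0^*(700)$ or $\kappa$, has $I(J^P)=1/2(0^+)$ and is listed with the T-matrix pole \cite{PDG}
\begin{equation}
\sqrt{s}=(630\text{--}730)-i\,(260\text{--}340)~\mathrm{MeV}.
\end{equation}
Chiral rotations of the $u$ and $d$ quarks turn its current into that of the kaon. The two channels must therefore become degenerate when chiral symmetry is restored.

Several groups have studied this state in a hot medium. Azizi, Barsbay and Sundu \cite{ABS} used thermal QCD sum rules with a continuum threshold that drops to a tenth of its vacuum value at $T_c$. They found a mass approaching zero and a rapidly rising decay constant. The state was also examined in a hadronic model \cite{Giacosa} and in unitarized chiral perturbation theory \cite{Gao,GN21}, where the full one-loop thermal $\pi K$ amplitude is now available \cite{GN23}. Screening masses have been computed on the lattice \cite{HotQCD} and in a contact-interaction model \cite{Chen}. They remain nonzero through the transition. A recent review is Ref.~\cite{Review}.

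These studies do not determine the behavior at the chiral critical point, where fluctuations of the order parameter invalidate low-energy and mean-field expansions. Ward identities relate the $K$ and $\kappa$ susceptibilities exactly to the quark condensates \cite{GN21}. If one adds the assumption that a screening mass follows the inverse square root of its susceptibility \cite{GN20}, the splitting $m_\kappa-m_K$ becomes linear in $\langle\bar qq\rangle$. The same linear law is familiar from the chiral doubling of heavy-light mesons \cite{HRS}.

A suitable framework exists in the theory of magnetic impurities \cite{VBS}. Sachdev, Troyer and Vojta \cite{STV} showed that a hole in a critical $O(3)$ antiferromagnet behaves as a static spin and loses its quasiparticle residue. The exponent is known to two loops \cite{Sachdev}. This is the closest earlier work, and we borrow its mechanism. Spinor impurities in the $O(N)$ model were studied at large $N$ in Ref.~\cite{Liu}, and nonperturbative arguments for $N=2,3$ were given in Ref.~\cite{KPR}.

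In this paper we identify the $K$--$\kappa$ system with an $O(4)$ spinor impurity and calculate its spectrum in the presence of a condensate and a quark mass. The main results are the scaling laws (\ref{eq:laws}) and (\ref{eq:split}), the exponent (\ref{eq:DJ4}), the universal functions (\ref{eq:Y})--(\ref{eq:Fk}), and the large-$N$ solution (\ref{eq:YN}) and (\ref{eq:116}). To our knowledge these have not been obtained before. They concern static correlators and need no assumption about the quark content of the vacuum resonance.

The paper is arranged as follows. Section~\ref{sec:II} contains the derivation of the scaling laws and of the universal functions. In Sec.~\ref{sec:III} we evaluate them and compare with earlier results. Section~\ref{sec:IV} gives our conclusions.

\section{Thermal scaling laws for physical quantities}
\label{sec:II}

We consider QCD at zero chemical potential, with $m_u=m_d=m_l$ small and $m_s$ fixed. Our starting point is the pair of static correlation functions
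\begin{equation}
G_{S,P}(z)=\int_0^{1/T}\!\!d\tau\!\int\! d^2x_\perp
\langle J_{S,P}(x)J^\dagger_{S,P}(0)\rangle_T ,
\end{equation}
where $J_S=\bar s d$ and $J_P=i\bar s\gamma_5d$. The pole term $m^2f^2/(m^2-p^2)$ of Ref.~\cite{ABS}, taken at $p_0=0$, contributes
\begin{equation}
G(z)=\tfrac12\, m f^2e^{-mz}+\ldots .
\label{eq:pole}
\end{equation}
This defines $m_\kappa$, $f_\kappa$, $m_K$ and $f_K$. Likewise, $m_\pi$ is the pion screening mass. If the $\kappa$ lies above the $K\pi$ threshold, $m_\kappa$ denotes its complex pole position.

We make three assumptions.
\begin{enumerate}
\item[(i)] At $m_l=0$ there is a continuous transition at $T_c$ in the three-dimensional $O(4)$ class \cite{PW}. Only $\phi^a=(\sigma,\vec\pi)$ becomes critical, so the strange sector keeps a nonzero screening mass $M$.
\item[(ii)] The lowest strange multiplet is the one containing the kaon.
\item[(iii)] The renormalization group flow of this multiplet ends at a stable, scale-invariant fixed point.
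\end{enumerate}
Assumption (ii) and $M\neq0$ agree with the lattice spectrum \cite{HotQCD}. We verify (iii) below in two controlled limits.

\subsection{Effective theory and scaling}

The long-wavelength order parameter is governed by
\begin{equation}
S=\int d^Dx\Big[\frac12(\partial\phi)^2+\frac r2\phi^2
+\frac{\lambda_0}{4!}(\phi^2)^2-j\sigma\Big],
\label{eq:bulk}
\end{equation}
with $j\propto m_l$ and $v=\langle\sigma\rangle\propto|\langle\bar qq\rangle|$. QCD has $D=3$ and $N=4$ components of $\phi$, but we keep both numbers general.

With $q=(u,d)$, the operators $\bar sq_L$ and $\bar sq_R$ transform as $(2,1)$ and $(1,2)$ of $SU(2)_L\times SU(2)_R$. The reflection $\tau\to-\tau$ acts on static fields as an internal symmetry. It exchanges the two doublets and sends $\vec\pi\to-\vec\pi$. Hence the $K$ and $\kappa$ doublets form one irreducible quartet $\psi=(\psi_L,\psi_R)$.

Chiral symmetry allows a single nonderivative coupling linear in $\phi$, namely $\psi_L^\dagger(\sigma+i\vec\tau\cdot\vec\pi)\psi_R+\mathrm{h.c.}$ The reflection makes its coefficient real. If $z$ is regarded as Euclidean time, the Hamiltonian for one unit of strangeness is
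\begin{eqnarray}
&&H=H_\phi+M-g_0\,\Gamma^a\phi^a(x_\perp=0),\nonumber\\
&&\Gamma^0=\rho_3,\qquad \Gamma^i=\rho_1\otimes\gamma^i .
\label{eq:H}
\end{eqnarray}
The Pauli matrices $\rho_k$ act on $(K,\kappa)$. The $\gamma^i$ are $N-1$ Clifford generators, which for $N=4$ are the isospin Pauli matrices, so that $\{\Gamma^a,\Gamma^b\}=2\delta^{ab}$. We take $g_0>0$, which makes the kaon the lighter state.

An operator on a line is relevant if its dimension is below one. For $O(4)$, $\eta=0.036$ and $\nu=0.748$ \cite{Hasenbusch}. The term kept in Eq.~(\ref{eq:H}) has dimension $\Delta_\phi=(1+\eta)/2=0.518$ and is strongly relevant. A coupling to $\phi^2$ has dimension $3-1/\nu=1.66$ and is irrelevant, as are derivative couplings. Recoil is irrelevant too, as in Ref.~\cite{STV}. Over one correlation length $\xi$ the meson moves sideways by about $\sqrt{\xi/M}\ll\xi$, which gives relative corrections of order $1/(M\xi)$.

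The correlators are thus proportional to the diagonal elements of $e^{-Mz}W(z)$, where
\begin{equation}
W(z)=\Big\langle\mathcal P\exp\Big[g_0\int_0^zdz'\,\Gamma^a\phi^a(z')\Big]\Big\rangle
\end{equation}
and $\mathcal P$ denotes path ordering. The currents create the two ends of this line. By symmetry $J_S$ and $J_P$ have the same scaling dimension at the fixed point, which we call $\Delta_J$.

We label points of the critical region by $m_\pi$ and by the ratio of the susceptibilities $\chi_\pi=v/j$ and $\chi_\sigma=\partial v/\partial j$,
\begin{equation}
R=\frac{\chi_\pi}{\chi_\sigma}
=\Big(\frac{\partial\ln|\langle\bar qq\rangle|}{\partial\ln m_l}\Big)^{-1}.
\end{equation}
For $m_l\to0$, $R$ tends to infinity below $T_c$, to the critical exponent $\delta$ at $T_c$, and to $1$ above $T_c$. At a stable fixed point the line has no scale of its own apart from $M$. Therefore
\begin{equation}
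G_{S,P}(z)\propto e^{-Mz}z^{-2\Delta_J}\,\Phi_{S,P}(m_\pi z,R),
\end{equation}
where $M$ is regular in $T$ and $m_l$, and $\Phi_{S,P}$ are universal. Comparison with Eq.~(\ref{eq:pole}) gives
\begin{eqnarray}
m_{\kappa,K}&=&M+m_\pi\big[X(R)\pm\tfrac12Y(R)\big],\nonumber\\
f_{\kappa,K}&=&f_0\,m_\pi^{\Delta_J}\,F_{\kappa,K}(R).
\label{eq:laws}
\end{eqnarray}
Only $M$ and the common normalization $f_0$ are nonuniversal. At fixed $R$ one has $v\propto m_\pi^{\Delta_\phi}$, and so
\begin{equation}
m_\kappa-m_K=Y(R)\,m_\pi\propto|\langle\bar qq\rangle|^{2/(1+\eta)} .
\label{eq:split}
\end{equation}

The sign of $\Delta_J$ can be fixed directly at $D=3$, $N=4$, by adapting the reasoning of Ref.~\cite{KPR}. Reflection positivity gives $G(z)=\int d\varrho(E)e^{-Ez}$ with a positive measure. At the critical point its support is $E\geq M$. Then $e^{Mz}G(z)$ cannot increase, and $\Delta_J\geq0$.

Suppose that $\Delta_J=0$. The fixed-point correlator of the two ends is then constant, so $\partial_z\psi$ has zero norm and vanishes. The ends can be moved together without changing any correlation function, which means that they create a quartet decoupled from the bulk. Such a line admits the symmetric perturbation $\Gamma^a\phi^a$ of dimension $0.518$, contrary to stability. The flow starting at $g_0=0$ cannot reach it by accident either. The entropy of a line decreases strictly along a nontrivial flow \cite{CKR}, and it starts at $\ln4$, whereas a line containing a free quartet has entropy at least $\ln4$. We conclude that
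\begin{equation}
\Delta_J>0 .
\end{equation}
Both decay constants therefore vanish at the critical point, and the pole is replaced by the branch point $(\mathbf p^2+M^2)^{2\Delta_J-1}$.

\subsection{Fixed point at two loops}

We set $D=4-\epsilon$ and introduce $\overline{\mathrm{MS}}$ couplings by
\begin{equation}
g_0^2=4\pi^2aZ_a\tilde\mu^\epsilon,\qquad
\lambda_0=16\pi^2uZ_u\tilde\mu^\epsilon ,
\end{equation}
with $\tilde\mu^2=\mu^2e^{\gamma_E}/4\pi$. We write $g$ and $\lambda$ for the same quantities without the $Z$ factors. To order $\epsilon^2$, the bulk fixed point has \cite{ZJ}
\begin{eqnarray}
u_*&=&\frac{3\epsilon}{N+8}\Big[1+\frac{3(3N+14)}{(N+8)^2}\epsilon\Big],\nonumber\\
\eta&=&\frac{N+2}{18}u_*^2 .
\label{eq:ustar}
\end{eqnarray}

Take first a free massless bulk. A propagator joining two points of the line, which we call a chord, contributes $A(z)/z^2$, where
\begin{equation}
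A(z)=aZ_a\big(\mu ze^{\gamma_E}/2\big)^\epsilon\,[1+O(\epsilon^2)].
\end{equation}
The Clifford algebra supplies a factor $2\delta^{bc}-1$ for each pair of crossing chords with indices $b$ and $c$. Summing this factor over $b$ gives $\ell=2-N$. We also define $n=N-\ell=2(N-1)$.

In $\ln W$, a single chord has weight $N$. Uncrossed pairs cancel, and a crossed pair has weight $N\ell-N^2=-Nn$. Integrating over positions, we get
\begin{equation}
\ln W=-\frac{NA}{\epsilon(1-\epsilon)}
+\frac{Nn\,\mathcal K A^2}{2\epsilon(1-2\epsilon)} .
\end{equation}
Here $\mathcal K$ is the integral over the two chord lengths $x,y<1$, in units of their total extent:
\begin{eqnarray}
\mathcal K&=&\int_{x+y>1}\!\!dx\,dy\,(xy)^{\epsilon-2}
=\frac1{(1-\epsilon)^2}-\frac{\Gamma(\epsilon-1)^2}{\Gamma(2\epsilon-1)}\nonumber\\
&=&\frac2\epsilon+1+O(\epsilon).
\end{eqnarray}
The logarithmic derivative of $W$ is finite for $Z_a=1+2na/\epsilon$. At $z=2e^{-\gamma_E}/\mu$ it equals
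\begin{equation}
-z\partial_z\ln W=Na(1+\epsilon)-3Nna^2 ,
\label{eq:dW}
\end{equation}
up to terms of third order in $a$ and $\epsilon$. This $Z_a$ implies $\beta_a=a(-\epsilon+2na+b_2a^2)$.

To find $b_2$ we compute the normalized correlator $C(z)=\langle\Gamma^c(z)\Gamma^c(0)\rangle$, with no sum over $c$, on an infinite line. Call a chord active if exactly one of its ends lies in $(0,z)$. In $\ln C$ an active chord has weight $\ell-N=-n$, and its position integral is $2A/[\epsilon(1-\epsilon)]$.

At second order only crossed pairs survive in $\ln C$. Their index sum is $\ell^2$ if one chord is active and $2N-\ell^2$ if both are. We subtract the product of the one-chord factors and the weight $-Nn$ coming from the normalization. The resulting weights are
\begin{eqnarray}
\ell^2-N\ell+Nn&=&n^2,\nonumber\\
2N-2\ell^2+Nn&=&4n .
\end{eqnarray}
Let $A^2U_1$ and $A^2U_2$ be the corresponding position integrals. Integrating first over all chords that cross a given active chord, we obtain
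\begin{equation}
U_1+2U_2=\frac{2}{\epsilon^2(1-\epsilon)(1-2\epsilon)} .
\end{equation}
In $U_2$, the region with the two outer ends on opposite sides of $(0,z)$ is finite at $\epsilon=0$. The two regions with both outer ends on the same side are equal, and each has a scale integral $1/(2\epsilon)$. Thus
\begin{equation}
\lim_{\epsilon\to0}\epsilon\,U_2=\int_0^1\!dx\int_0^\infty\!\frac{dy}{(1+y)^2(x+y)}=1 .
\end{equation}
The same $Z_a$ removes the poles, and at $z=2e^{-\gamma_E}/\mu$ we find
\begin{equation}
-\tfrac12z\partial_z\ln C=na(1+\epsilon)-(2n^2+4n)a^2 .
\label{eq:dC}
\end{equation}
A free bulk field is not renormalized. At the zero of $\beta_a$, the dimension (\ref{eq:dC}) of $\Gamma^c$ must therefore be $1-\Delta_\phi=\epsilon/2$. This requires $\epsilon=2na-8na^2$, so $b_2=-8n$.

The bulk interaction adds two terms at this order. One is the anomalous dimension of $\phi$. The other comes from a quartic vertex with three legs on the line. For a commuting source $h$, that graph contributes $uh^3/6$ to $\beta_h$ \cite{CKM}. The vertex is totally symmetric, so path ordering plays no role, and the only change is the factor
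\begin{equation}
\tfrac13\big(\Gamma^a\Gamma^b\Gamma^b+\Gamma^b\Gamma^a\Gamma^b+\Gamma^b\Gamma^b\Gamma^a\big)
=\tfrac{N+2}{3}\,\Gamma^a .
\end{equation}
Collecting all terms gives
\begin{equation}
\frac{\beta_a}{a}=-\epsilon+2na-8na^2+\frac{N+2}{18}\big(8\pi^2ua+u^2\big).
\end{equation}
The nontrivial zero is
\begin{eqnarray}
a_*&=&\frac{\epsilon}{4(N-1)}\big[1+c_N\epsilon+O(\epsilon^2)\big],\label{eq:astar}\\
c_N&=&\frac1{N-1}-\frac{\pi^2(N+2)}{3(N-1)(N+8)}-\frac{N+2}{2(N+8)^2}.\nonumber
\end{eqnarray}
It is infrared stable. For $N=4$, the slope is $\partial_a\beta_a=\epsilon-17\epsilon^2/48$.

Bulk vertices first affect Eq.~(\ref{eq:dW}) at orders $ua^2$ and $u^2a$. Evaluating it at $a_*$ therefore gives
\begin{equation}
2\Delta_J=\frac{N\epsilon}{4(N-1)}\Big[1+\Big(c_N-\frac12\Big)\epsilon\Big]+O(\epsilon^3).
\label{eq:DJ}
\end{equation}
For the strange mesons, $N=4$, this becomes
\begin{equation}
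\Delta_J=\frac\epsilon6-\Big(\frac1{32}+\frac{\pi^2}{108}\Big)\epsilon^2+O(\epsilon^3).
\label{eq:DJ4}
\end{equation}

\subsection{Mass, width and decay constant}

We now expand about the exact condensate $v$, so that tadpoles are absent. At fixed $R$, the couplings $g^2$ and $\lambda$ are of order $\epsilon$, while $v^2$ is of order $1/\epsilon$. At tree level the splitting is $E_0=2gv$, and
\begin{equation}
w\equiv\frac{\lambda v^2}{3}=m_\sigma^2-m_\pi^2,\qquad m_\sigma^2=Rm_\pi^2 .
\end{equation}
Hence $E_0^2=3(a/u)w$. The ratio $a/u$ is fixed at criticality, which is why no free parameter remains. For $N=4$, $3a_*/u_*=1+O(\epsilon)$.

At order $\epsilon$, each meson can emit and reabsorb a $\sigma$, or turn into its partner by emitting a pion. Second-order perturbation theory in Eq.~(\ref{eq:H}) gives
\begin{eqnarray}
m_{\kappa,K}&=&M\pm g_0v-g^2I_{m_\sigma}(0)\nonumber\\
&&-(N-1)g^2I_{m_\pi}(\mp E_0).
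\label{eq:self}
\end{eqnarray}
With $\omega^2=k^2+m^2$, the loop function is
\begin{eqnarray}
I_m(x)&=&\int\frac{d^{D-1}k}{(2\pi)^{D-1}}\frac1{2\omega(\omega+x)},\nonumber\\
g^2I_m(x)&=&-ax\Big[\frac1\epsilon+\ln\frac\mu m+1\Big]\nonumber\\
&&-a\sqrt{m^2-x^2}\,\arccos\frac xm .
\label{eq:I}
\end{eqnarray}
The pole cancels against $g_0=g(1+na/\epsilon)$. With $y=E_0/m_\pi$, we obtain
\begin{eqnarray}
&&(m_\kappa-m_K)^2=\frac{3a}{u}\,w\Big[1-2na\Big(\ln\frac\mu{m_\pi}+L(y)\Big)\Big],\nonumber\\
&&L(y)=1-\frac{\sqrt{1-y^2}}{y}\arcsin y .
\label{eq:dm2}
\end{eqnarray}
For $y>1$, $L$ is continued with $y\to y+i0$.

It remains to express $w$ through observables. The one-loop potential is $\sum_im_i^4[\ln(m_i^2/\mu^2)-3/2]/64\pi^2$, summed over one mode with $m_i^2=r+\lambda v^2/2$ and $N-1$ modes with $m_i^2=r+\lambda v^2/6$. Its derivatives give
\begin{equation}
\frac{R-1}{\chi_\pi}=w\Big[1+\frac{3u}2\ln R-\frac{N+8}{3}u\ln\frac\mu{m_\pi}\Big].
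\label{eq:w}
\end{equation}
The momentum dependence of the pion self-energy comes from the $\sigma\pi$ bubble, with vertices $\lambda v/3$. Subtracting its value at $p^2=0$ from that at $p^2=-m_\pi^2$, we find
\begin{eqnarray}
m_\pi^2\chi_\pi&=&1+\frac u3(R-1)Q(R),\nonumber\\
Q(R)&=&\int_0^1dx\,\ln\frac{xR+(1-x)^2}{xR+1-x}.
\label{eq:Q}
\end{eqnarray}

We insert Eqs.~(\ref{eq:w}) and (\ref{eq:Q}) into Eq.~(\ref{eq:dm2}). The scale $\mu$ drops out, because $2na_*$ and $(N+8)u_*/3$ both equal $\epsilon$ at leading order. The result is
\begin{eqnarray}
Y^2&=&\frac{3a_*}{u_*}(R-1)\Big[1-\epsilon L(y)-\frac{3u_*}2\ln R\nonumber\\
&&\qquad-\frac{u_*}3(R-1)Q(R)\Big].
\label{eq:Ygen}
\end{eqnarray}
For $N=4$ we may set $y=\sqrt{R-1}$. Equations~(\ref{eq:ustar}) and (\ref{eq:astar}) then give
\begin{eqnarray}
Y(R)&=&\sqrt{R-1}\,\Big\{1-\frac\epsilon2\Big[\frac{11}{48}+\frac{\pi^2}{18}+\frac38\ln R\nonumber\\
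&&\quad+\frac{R-1}{12}Q(R)+L(y)\Big]\Big\}.
\label{eq:Y}
\end{eqnarray}

The part of Eq.~(\ref{eq:I}) that is even in $x$ determines the average mass,
\begin{equation}
X(R)=\frac{\pi\epsilon}{24}\Big[\sqrt R+3\sqrt{2-R}\Big].
\label{eq:X}
\end{equation}
For $R>2$ one has $\sqrt{2-R}\to-i\sqrt{R-2}$. The imaginary parts of $X$ and $Y/2$ then cancel in $m_K$, as they must. In $m_\kappa$ they add up to the width
\begin{equation}
\Gamma_\kappa=-2\,\mathrm{Im}\,m_\kappa=\frac{\pi\epsilon}2\,m_\pi\sqrt{R-2}.
\label{eq:width}
\end{equation}

Finally, the residues are $1+g^2[I'_{m_\sigma}(0)+(N-1)I'_{m_\pi}(\mp E_0)]$. After the current is renormalized, their $\mu$ dependence is $Na_*\ln(m_\pi/\mu)$, which reproduces the factor $m_\pi^{2\Delta_J}$. The remaining terms give, for $1\leq R<2$,
\begin{eqnarray}
F_K&=&1+\frac\epsilon{48}\ln R+\frac\epsilon8\,\frac{y\arccos y}{\sqrt{1-y^2}},\nonumber\\
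F_\kappa&=&F_K-\frac{\pi\epsilon}8\sqrt{\frac{R-1}{2-R}} .
\label{eq:Fk}
\end{eqnarray}
They are continued to $R>2$ as above. Equations~(\ref{eq:Y})--(\ref{eq:Fk}) have errors $O(\epsilon^2)$ at fixed finite $R\neq2$. The expansion is not uniform at the threshold $R=2$ or for $R\to\infty$.

\subsection{Solution at large $N$}

The physical dimension can be treated directly in the limit $N\to\infty$ at fixed $Ng_0^2$ and $v^2/N$. The pions are then Gaussian fields of mass $m_\pi$. Their connected higher correlators, and $\sigma$ exchange, correct $W$ only at order $1/N$.

The scaling equation of state is \cite{ZJ}
\begin{equation}
j=m_\pi^2v,\qquad
v^2+N\!\int\!\frac{d^Dk}{(2\pi)^D}\frac1{k^2+m_\pi^2}=\mathrm{const},
\end{equation}
where the constant depends only on $T$. Differentiating at fixed $T$ yields
\begin{equation}
R-1=\frac{2v^2}{NBm_\pi^2},\qquad
B=\int\frac{d^{D-1}k}{(2\pi)^{D-1}}\frac1{4\omega^3}.
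\label{eq:RN}
\end{equation}

At leading order, all chords of a diagram carry different indices. Every crossing then gives a factor $-1$, which is Wick's theorem for fermions. We may therefore replace $g_0\gamma^i\pi^i$ by
\begin{eqnarray}
&&\Xi=\sum_kV_k(b_k+b_k^\dagger),\nonumber\\
&&\sum_kV_k^2\to Ng_0^2\int\frac{d^{D-1}k}{(2\pi)^{D-1}\,2\omega},
\end{eqnarray}
where the $b_k$ are fermion operators that commute with the $\rho$ matrices.

Let $\Theta=(-1)^{\sum b^\dagger b}$. We define $c_{1,2}=\rho_{1,2}\Theta$ and rename $i\Theta b_k$ as $b_k$. The $c_{1,2}$ are Majorana operators that anticommute with the new $b_k$. In these variables the Hamiltonian is quadratic:
\begin{equation}
H=M+\sum_k\omega_kb_k^\dagger b_k+ig_0v\,c_1c_2+ic_1\Xi .
\label{eq:HN}
\end{equation}
This is a Majorana resonant level of the type studied in Ref.~\cite{EK}. The kaon is its ground state, and the $\kappa$ is the lowest state of opposite fermion parity.

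The equations of motion are
\begin{eqnarray}
&&[H,c_2]=2ig_0v\,c_1,\nonumber\\
&&[H,c_1]=-2ig_0v\,c_2-2i\Xi,\nonumber\\
&&[H,b_k]=-\omega_kb_k+iV_kc_1,
\end{eqnarray}
together with the adjoint of the last line. We take their matrix elements between the ground state and a state of excitation energy $E$. Eliminating $c_2$, $b_k$ and $b_k^\dagger$ gives
\begin{equation}
E^2\Big[1+4\sum_k\frac{V_k^2}{\omega_k^2-E^2}\Big]=4g_0^2v^2 .
\end{equation}
The sum corresponds to the Majorana self-energy found at $v=0$ in Ref.~\cite{Liu}. Expanding it in $E^2$ shows that it equals $2Ng_0^2B\,{}_2F_1(1,\frac\epsilon2;\frac32;Y^2)$, where $Y=E/m_\pi$. With Eq.~(\ref{eq:RN}) we arrive at
\begin{equation}
Y^2\Big[{}_2F_1\Big(1,\frac\epsilon2;\frac32;Y^2\Big)+\frac1{8Ng_0^2B}\Big]=\frac{R-1}4 .
\label{eq:YD}
\end{equation}

Since $B\propto m_\pi^{-\epsilon}$, the dependence on $g_0$ disappears at the critical point for every $g_0\neq0$. This exhibits the fixed point explicitly. For small $\epsilon$ the hypergeometric function is $1+\epsilon L(Y)$, so Eq.~(\ref{eq:YD}) agrees with the $N\to\infty$ limit of Eq.~(\ref{eq:Ygen}).

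In three dimensions $B=1/(8\pi m_\pi)$, and the mass formula becomes
\begin{equation}
Y\,\mathrm{artanh}\,Y+\frac{\pi m_\pi}{Ng_0^2}\,Y^2=\frac{R-1}4 .
\label{eq:YN}
\end{equation}
The left side rises from zero to infinity on $0\leq Y<1$. There is thus exactly one root, and in this limit the $\kappa$ is bound below the $K\pi$ threshold. When the second term dominates, one recovers the linear law $m_\kappa-m_K=2g_0v$. Near the critical point the first term dominates and gives Eq.~(\ref{eq:split}).

To obtain $\Delta_J$ we set $v=m_\pi=0$. For $D=3$ the spectral weight $\sum_kV_k^2\delta(\omega-\omega_k)=Ng_0^2/4\pi$ is constant. Two copies of Eq.~(\ref{eq:HN}) then combine into one complex level, $(c_1^{(1)}+ic_1^{(2)})/2$, at the Fermi energy of a flat band. The amplitude for switching on its coupling during a time $z$ is $W(z)^2$.

The phase shift at the Fermi energy is $\pi/2$, so half a unit of charge is displaced. By the x-ray edge theorem \cite{ND}, the amplitude decays with an exponent equal to the square of this charge. Hence $W^2\propto z^{-1/4}$, apart from a shift of $M$, and
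\begin{equation}
\Delta_J=\frac1{16}\qquad(D=3,\ N=\infty).
\label{eq:116}
\end{equation}

\section{Numerical Analyses}
\label{sec:III}

We now evaluate the closed formulas of the previous section. On the critical isotherm, which lies at $T_c=132^{+3}_{-6}~\mathrm{MeV}$ \cite{Ding}, one has $m_\pi\propto m_l^{2/(5-\eta)}$. Equation~(\ref{eq:split}) then reads
\begin{equation}
m_\kappa-m_K\propto m_l^{0.403}\propto|\langle\bar qq\rangle|^{1.93}.
\end{equation}
These exponents involve only the bulk value of $\eta$, and no extrapolation in $\epsilon$ or $N$. A splitting linear in the condensate would scale as $m_l^{0.209}$. Lowering $m_l$ by a factor of four thus multiplies the splitting by $0.57$ rather than $0.75$.

The Ward identities \cite{GN21} do make the difference of the two susceptibilities linear in $\langle\bar qq\rangle$, up to terms of order $m_l$. There is no conflict, because $\int dz\,(G_P-G_S)$ is dominated by $z\lesssim1/M\ll\xi$. In that region the operator product expansion gives a term linear in $v$. The masses are instead determined at $z\gtrsim\xi$. Consequently, the relation between screening masses and susceptibilities proposed in Ref.~\cite{GN20} cannot describe the splitting asymptotically close to the critical point.

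For the amplitude at $T_c$ we use $R=\delta=3+\epsilon$ and $Q(3)=\pi/(2\sqrt3)-1$ in Eq.~(\ref{eq:Y}), which gives
\begin{equation}
Y(\delta)=\sqrt2\,(1-0.525\,\epsilon)-\frac{i\pi\epsilon}4+O(\epsilon^2).
\end{equation}
At $N=\infty$ and $D=3$ one has $\delta=5$. Equation~(\ref{eq:YN}) reduces to $Y\,\mathrm{artanh}\,Y=1$, or
\begin{equation}
m_\kappa-m_K=0.834\,m_\pi .
\end{equation}

\begin{table}[tbp]
\begin{tabular}{|c|c|c|c|}
\hline\hline
 & $N=4$, series & $N=4$, Pad\'e & $N=\infty$ \\ \hline\hline
$\Delta_J$ & $0.044$ & $0.096$ & $1/16$ \\ \hline
$\mathrm{Re}\,Y$ at $T_c$ & $0.67$ & $0.93$ & $0.834$ \\ \hline
$Y/\sqrt{R-1}$, $R\to1$ & $0.61$ & $0.72$ & $1/2$ \\ \hline\hline
\end{tabular}
\caption{Universal quantities for $D=3$. For $N=4$, each two-term series is evaluated at $\epsilon=1$ both directly and through its $[0/1]$ Pad\'e approximant.}
\label{tab:res}
\end{table}

Table~\ref{tab:res} collects the results. The two methods give similar values, although the $\epsilon$ corrections are large. The spread of the entries indicates the uncertainty but is not an error bound. In particular, the $\kappa$ at $T_c$ is a resonance for small $\epsilon$ and $N=4$, but a bound state at large $N$. The table favors a state near or below threshold. We cannot decide this point for QCD, and the width (\ref{eq:width}) should not be extrapolated to $\epsilon=1$.

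The exponent can be checked in other cases. For $N=3$ and $\epsilon=1$, Eq.~(\ref{eq:DJ}) gives $2\Delta_J=0.087$, which is the two-loop value of Refs.~\cite{STV,Sachdev}. Published three-dimensional results for $N=3$ are $2\Delta_J=0.087\pm0.040$ from Monte Carlo \cite{STV} and $\Delta_J=0.06(5)$ from the fuzzy sphere \cite{Sarma}. The latter study also finds the fixed point to be stable. For $N\to\infty$, Eq.~(\ref{eq:DJ}) gives $\Delta_J=\epsilon(2-\epsilon)/16$, which at $\epsilon=1$ coincides with Eq.~(\ref{eq:116}).

Because $\Delta_J$ is small, the decay constants vanish slowly. At $T_c$, a fourfold reduction of $m_l$ lowers them by only a few percent. The splitting is therefore the more practical lattice test. At the physical quark masses, recoil corrections of order $m_\pi/M\approx0.3$ and the usual corrections to scaling may be sizable.

We finally compare with Ref.~\cite{ABS}. The pole term used there depends on momentum only through $p^2$, so it also describes the static limit. Its vanishing mass would then imply an infinite screening length in a strange channel. This is incompatible with $O(4)$ criticality and with the lattice spectrum \cite{HotQCD}. Moreover, Eq.~(\ref{eq:laws}) shows that the decay constant falls to zero as the critical point is approached. If the results of Ref.~\cite{ABS} are read only as statements about a real-time pole at rest, our static calculation does not test them.

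\section{Concluding Remarks}
\label{sec:IV}

Earlier descriptions of the $K_0^*(700)$ at the chiral transition relied on sum rules, unitarization or models. We have derived its critical behavior from $O(4)$ universality, under assumptions (i)--(iii). The screening pole melts through the loss of its residue, $f_\kappa\propto m_\pi^{\Delta_J}$ with $\Delta_J>0$, while its mass joins that of the kaon at a finite value.

The splitting is set by the inverse correlation length, and is nearly quadratic in the quark condensate. Its ratio to $m_\pi$ is a universal function of $\chi_\pi/\chi_\sigma$. We obtained this function at next-to-leading order in $\epsilon$, and in closed form in three dimensions at large $N$. For QCD the two calculations suggest $\Delta_J\approx0.04$--$0.10$ and $(m_\kappa-m_K)/m_\pi\approx0.7$--$0.9$ at $T_c$. These two ranges are extrapolations. The value of $M$, the vacuum parameters and the real-time spectral function lie outside the present method.

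Both sides of the mass relation are standard lattice observables. Simulations with lighter-than-physical quarks, using chiral fermions or a continuum extrapolation, can test it without any adjustable parameter.

\end{document}
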